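\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\liem}{\mathfrak{m}}
\newcommand{\liea}{\mathfrak{a}}
\newcommand{\liet}{\mathfrak{t}}
\newcommand{\lieq}{\mathfrak{q}}
\newcommand{\liez}{\mathfrak{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sign}{sign}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Remarks}[Theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{Closed formulas for the geometric structure\\ of a symmetric space\\ in terms of its Satake diagram}
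\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Klein showed how to compute the metric and the curvature tensor of a Riemannian symmetric space from its Satake diagram by recursive algorithms. We give closed formulas for these tensors, valid for all Satake diagrams at once. They rest on an explicit expression for the sign with which the symmetric involution acts on each root vector. We determine exactly which of these signs can be removed by a change of basis; all of them can if and only if the restricted root system is reduced. As an application, the formulas are extended to all pseudo-Riemannian symmetric spaces of semisimple groups.
\end{abstract}

\noindent\textbf{MS classification numbers:} 53C35 (Primary); 17B20, 17B22, 53B20

\section{Introduction}

The curvature tensor of a Riemannian symmetric space $M=G/K$ is parallel. Local questions about $M$, for instance about its Jacobi fields or its totally geodesic submanifolds, are therefore questions about the inner product and the curvature tensor on one tangent space. To answer them one wants to know both tensors in a basis adapted to a maximal flat and to the restricted root spaces.

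Let $M$ be of compact type, and let $\lieg=\liek\oplus\liem$ be the splitting given by the symmetric involution $\sigma$. On $\liem$ we have $R(u,v)x=-[[u,v],x]$. For root vectors $X_\alpha$ of $\lieg^\C$ write
\[
[X_\alpha,X_\beta]=c_{\alpha,\beta}\,X_{\alpha+\beta},\qquad \sigma(X_\alpha)=s_\alpha\,X_{\sigma\alpha}.
\]
The absolute values of $c_{\alpha,\beta}$ and $s_\alpha$ are classical. The difficulty is to find the signs of both families for one and the same basis.

\textsc{Klein} \cite{Klein} solved this problem algorithmically, starting from the Satake diagram of $M$. He computes the $c_{\alpha,\beta}$ by a recursion on the level of the roots, and the $s_\alpha$ by a second recursion. The initial values of the latter come from the list of Satake diagrams, with separate rules for the types AIII, DIII and EIII. \textsc{Kammeyer} \cite{Kammeyer}, sharpening a lemma of \textsc{Morris} \cite{Morris}, obtained $s_\alpha=\pm1$ without that list. He expresses $s_\alpha$ as a product of quotients of structure constants along a chain of roots leading to $\alpha$.

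For the $c_{\alpha,\beta}$ alone, explicit signs are known. In the simply laced case they go back to \textsc{Frenkel} and \textsc{Kac} \cite{FK}, and \textsc{Ringel} \cite{Ringel} obtained signs from an orientation of any Dynkin diagram by means of Hall polynomials. \textsc{Geck} and \textsc{Lang} \cite{GL,Geck} computed them for Lusztig's canonical basis, reaching the other types by folding. \textsc{Kottwitz} (see \cite{Casselman}) described the signs in the action of a Weyl group element by a sum over its inversion set.

In the present paper both recursions of \cite{Klein} are replaced by closed formulas, and the list of Satake diagrams is not used. We construct unit root vectors for which
\begin{equation}\label{eq:intro}
c_{\alpha,\beta}=\sin\bigl(\tfrac\pi2\,\omega(\alpha,\beta)\bigr),\qquad
s_\alpha=\kappa(\alpha)\,\eta(\alpha)\,\eta(\sigma\alpha)\,(-1)^{\ell_\bullet(\alpha)+\frac12(d(\alpha)+\nu(\alpha))}.
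\end{equation}
The first formula holds whenever $\alpha+\beta$ is a root, with an extra factor $2/\sqrt3$ for three short roots of $G_2$. The second holds for the positive roots not fixed by $\sigma$. The skew form $\omega$, the linear forms $\ell_\bullet,\nu$ and the sign $\kappa$ are read off the diagram, and $\eta$ is an elementary function of the coordinates of a root. On each irreducible factor of $M$, the integer $d(\alpha)$ depends only on the length of the restriction of $\alpha$ to the flat. The list of roots itself is regarded as known.

Section~\ref{Se:root} collects the facts on roots that we need. Section~\ref{Se:c} gives a direct proof of the first formula in \eqref{eq:intro}. Section~\ref{Se:sigma} is the core of the paper. There we prove the second formula (Theorem~\ref{T:s}) and deduce the best possible normal form of $\sigma$ (Theorem~\ref{T:normal}): all signs $s_\alpha$ can be made $+1$, except at the roots which are twice a restricted root, where $-1$ is forced.

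The resulting formulas for the metric and the curvature tensor are stated in Section~\ref{Se:geom} (Theorem~\ref{T:R}). We also show that, in the associated real orthonormal basis, $R(b_1,b_2)b_3$ involves at most one basis vector from each restricted root space. In Section~\ref{Se:pseudo} we drop the assumption that the metric is definite. Two Satake diagrams, with a sign at each white node, then yield the same formulas for every semisimple symmetric space.

\section{The root system and the Satake diagram}\label{Se:root}

Let $\lieg$ be a compact semisimple Lie algebra, and let $\sigma$ be an automorphism with $\sigma^2=\mathrm{id}$ and eigenspaces $\liek,\liem$ for $+1,-1$. Let $\liea\subset\liem$ be a maximal abelian subspace and $\liet\supset\liea$ a Cartan subalgebra of $\lieg$; it is $\sigma$-invariant. We denote the root system by $\Delta$, the root lattice by $Q$, and the conjugation of $\lieg^\C$ with respect to $\lieg$ by a bar. A \emph{character} is a homomorphism $Q\to\mathrm U(1)$.

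Let $\g\cdot\cdot$ be an invariant inner product on $\lieg$, extended bilinearly to $\lieg^\C$. Define $\alpha^\sharp\in i\liet$ by $\alpha=-\g{\alpha^\sharp}{\cdot}$, and put $(\alpha,\beta):=\alpha(\beta^\sharp)$ and $\alpha^\vee:=2\alpha/|\alpha|^2$. We normalize so that the long roots of each simple ideal have $|\alpha|^2=2$; in a simply laced ideal all roots count as long. Then every automorphism of $\lieg$ is an isometry. The other invariant metrics on $M$ arise by rescaling the irreducible factors, which does not change $R(u,v)x$.

Put $\alpha^*:=-\sigma\alpha$ and $\lambda(\alpha):=\frac12(\alpha+\alpha^*)$. We call a root $\alpha$ \emph{black} if $\alpha^*=-\alpha$, \emph{real} if $\alpha^*=\alpha$, and \emph{complex} otherwise. The non-zero $\lambda(\alpha)$ are the \emph{restricted roots}; they form the set $\Sigma$.

Choose a positive system that is \emph{adapted} to $\sigma$, meaning that $\alpha^*$ is positive for every positive non-black $\alpha$. Let $\alpha_1,\dots,\alpha_n$ be the simple roots, $I_\bullet$ the set of indices of the black ones, and $I_\circ$ the set of the other, \emph{white}, indices. We use the following classical facts (see \cite{Araki} and \cite[Vol.~II, Chapters VI, VII]{Loos}).
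\begin{itemize}
\item There are an involution $\tau$ of $I_\circ$ and integers $n_{kj}\ge0$ with
\begin{equation}\label{eq:satake}
\alpha_k^*=\alpha_{\tau k}+\sum_{j\in I_\bullet}n_{kj}\,\alpha_j\qquad(k\in I_\circ).
\end{equation}
This holds for any involutive automorphism of a root system and any adapted positive system.
\item $\sigma$ is the identity on the root spaces of black roots, and $\alpha-\alpha^*$ is never a root.
\item $\Sigma$ is a root system, possibly non-reduced, whose simple roots are the $\lambda_k:=\lambda(\alpha_k)$, $k\in I_\circ$.
\end{itemize}
The Satake diagram is the Dynkin diagram together with $I_\bullet$ and $\tau$. It determines the $n_{kj}$ through the regular linear system $\sum_jn_{kj}(\alpha_j,\alpha_l)=-(\alpha_k+\alpha_{\tau k},\alpha_l)$, $l\in I_\bullet$. In particular
\[
d_k:=\sum_{j\in I_\bullet}n_{kj}\qquad\text{satisfies}\qquad d_{\tau k}=d_k .
\]

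For a complex root $\alpha$ we have $(\alpha,\alpha^*)\le0$, because $\alpha-\alpha^*\notin\Delta$. So either $\alpha\perp\alpha^*$ and neither of $\alpha\pm\alpha^*$ is a root, or $\alpha+\alpha^*$ is a real root of the same length as $\alpha$. If $\lambda(\alpha)=\lambda(\beta)\neq0$, then $(\alpha,\beta)+(\alpha,\beta^*)>0$, and hence
\begin{equation}\label{eq:same}
\alpha-\beta\ \text{ or }\ \alpha-\beta^*\ \text{ is zero or a black root.}
\end{equation}

For $\alpha=\sum a_i\alpha_i$ let $\ell(\alpha):=\sum a_i$ be the level, and put $\ell_\bullet(\alpha):=\sum_{j\in I_\bullet}a_j$. Let $Q_\bullet$ and $W_\bullet$ be the lattice and the Weyl group of the black roots, $w$ the longest element of $W_\bullet$, and $h\in i\liet$ the sum of the positive black coroots. Thus $\alpha_j(h)=2$ for $j\in I_\bullet$, and $wh=-h$.

\begin{Def}
The \emph{fibre} of a non-black root $\alpha$ is $F(\alpha):=\Delta\cap(\alpha+Q_\bullet)$. We denote by $d(\alpha)$ the difference between the largest and the smallest level in $F(\alpha)$.
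\end{Def}

Parts (a)--(c) of the next proposition are essentially known (see \cite{ABS} and \cite{Araki}). We include the short proofs.

\begin{Prop}\label{P:fibre}
Let $\alpha$ be a non-black root.
\begin{enumerate}
\item[(a)] There is exactly one $\alpha_{\min}\in F(\alpha)$ with $\alpha_{\min}-\alpha_j\notin\Delta$ for all $j\in I_\bullet$. We have
\[
d(\alpha)=-\alpha_{\min}(h),\qquad \ell(\alpha)-\ell(\alpha_{\min})=\tfrac12\bigl(\alpha(h)+d(\alpha)\bigr).
\]
\item[(b)] The map $\beta\mapsto w\beta^*$ is a diagram automorphism extending $\tau$; we denote it by $\tau$ as well. For $k\in I_\circ$ we have $d(\alpha_k)=d_k=-\alpha_k(h)$.
\item[(c)] If $2\lambda(\alpha)\in\Sigma$, then $2\lambda(\alpha)=\alpha+\alpha^*$ is a real root.
\item[(d)] $d(\alpha)$ depends only on the orbit of $\lambda(\alpha)$ under the Weyl group $W(\Sigma)$.
\end{enumerate}
\end{Prop}

\begin{proof}
\emph{For (a).} A root of minimal level in $F(\alpha)$ has the stated property. Suppose that two different roots $\beta,\gamma\in F(\alpha)$ have it. Their projections to $\R Q_\bullet$ are antidominant, so they have non-negative inner product. Their projections to the orthogonal complement are equal and non-zero. Hence $(\beta,\gamma)>0$, and $\gamma-\beta$ is a black root, say a positive one. The root space of $\gamma$ is annihilated by those of the $-\alpha_j$, $j\in I_\bullet$, and therefore by that of $\beta-\gamma$. This is impossible, since $\beta$ is a root.

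The function $\beta\mapsto\ell(\beta)-\frac12\beta(h)$ is constant on $F(\alpha)$, and $w$ preserves $F(\alpha)$. So $w\alpha_{\min}$ has the largest level in $F(\alpha)$, and both formulas follow.

\emph{For (b).} The map preserves the positive roots, so it permutes the simple roots. By \eqref{eq:satake} it sends $\alpha_k$ to $\alpha_{\tau k}$ for $k\in I_\circ$. Thus $\alpha_k^*=w\alpha_{\tau k}$ is the top of the fibre whose bottom is $\alpha_{\tau k}$. This gives $d(\alpha_{\tau k})=d_k=d_{\tau k}$, and (a) gives the last equality.

\emph{For (c).} Put $\lambda:=\lambda(\alpha)$ and choose $\beta\in\Delta$ with $\lambda(\beta)=2\lambda$. As $\beta$ is not orthogonal to both $\alpha$ and $\alpha^*$, we have $|\beta|^2\le3|\alpha|^2$. Assume $2\lambda\notin\Delta$. Then $\alpha$ is real or orthogonal to $\alpha^*$, so $|\alpha|^2\le2|\lambda|^2$. Moreover $\beta$ is complex, so $|\beta|^2\ge2|2\lambda|^2=8|\lambda|^2$. This is a contradiction.

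\emph{For (d).} The map $*$ sends $F(\alpha)$ onto $F(\alpha^*)$ and acts as $-1$ on $Q_\bullet$, so $d(\alpha^*)=d(\alpha)$. By \eqref{eq:same}, $d(\alpha)$ therefore depends only on $\lambda(\alpha)$. Write $\rho_\beta$ for the reflection in $\beta$. The reflection of $\Sigma$ in $\lambda_k$ is induced by
\begin{equation}\label{eq:refl}
\rho_{\alpha_k}\ \text{ if }\alpha_k^*=\alpha_k,\qquad
\rho_{\alpha_k}\rho_{\alpha_k^*}\ \text{ if }\alpha_k^*\perp\alpha_k,\qquad
\rho_{\alpha_k+\alpha_k^*}\ \text{ otherwise.}
\end{equation}
This element commutes with $\sigma$. After composition with an element of $W_\bullet$, which does not affect $\Sigma$, it permutes the black simple roots. It then maps fibres to fibres and preserves differences of levels within them.
\end{proof}

\section{A formula for the Lie bracket}\label{Se:c}

Fix signs $\eps_1,\dots,\eps_n$ such that adjacent nodes of the Dynkin diagram have opposite signs.

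\begin{Def}
Let $\omega$ be the skew-symmetric bilinear form on $\R Q$ with
\[
\omega(\alpha_i,\alpha_j):=\tfrac12(\eps_j-\eps_i)\,(\alpha_i,\alpha_j),
\]
and put $S(x,y):=\sin(\frac\pi2\omega(x,y))$. For $\alpha,\beta\in\Delta$ put
\begin{equation}\label{eq:c}
c_{\alpha,\beta}:=\begin{cases}
0&\text{if }\alpha+\beta\notin\Delta,\\
\frac2{\sqrt3}\,S(\alpha,\beta)&\text{if $\alpha,\beta,\alpha+\beta$ are short roots of a component $G_2$},\\
S(\alpha,\beta)&\text{otherwise.}
\end{cases}
\end{equation}
\end{Def}

\begin{Prop}\label{P:c}
Let $\alpha,\beta,\gamma,\delta\in\Delta$.
\begin{enumerate}
\item[(a)] $c_{\alpha,\beta}=-c_{\beta,\alpha}=c_{-\alpha,-\beta}$. If $\alpha+\beta+\gamma=0$, then $c_{\alpha,\beta}=c_{\beta,\gamma}=c_{\gamma,\alpha}$.
\item[(b)] $\omega(\alpha^\vee,\beta)$ is an integer of the same parity as $(\alpha^\vee,\beta)$.
\item[(c)] If $\beta\ne\pm\alpha$ and $\beta-p\alpha,\dots,\beta+q\alpha$ is the $\alpha$-string through $\beta$, then $c_{\alpha,\beta}^2=\frac12q(p+1)|\alpha|^2$.
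\item[(d)] If $\alpha+\beta+\gamma+\delta=0$ and no two of these roots are opposite, then
\[
c_{\alpha,\beta}\,c_{\gamma,\delta}+c_{\beta,\gamma}\,c_{\alpha,\delta}+c_{\gamma,\alpha}\,c_{\beta,\delta}=0 .
\]
\end{enumerate}
\end{Prop}

\begin{proof}
(a) is clear. In (b), both sides are biadditive on the product of the coroot lattice with $Q$. On a pair $(\alpha_i^\vee,\alpha_j)$ they agree up to sign if $i\ne j$, and they are $0$ and $2$ if $i=j$.

\emph{For (c).} We may suppose $\alpha+\beta\in\Delta$. If one of the roots $\alpha,\beta,-\alpha-\beta$ is long, its inner product with each of the other two is $-1$, so $c_{\alpha,\beta}^2=1$ by (a) and (b). If all three are short, then $(\alpha^\vee,\beta)=-1$. For $|\alpha|^2=1$ the number $2\omega(\alpha,\beta)$ is then odd, so $c_{\alpha,\beta}^2=\frac12$. In $G_2$ the form $\omega$ is integral and $3\omega(\alpha,\beta)$ is odd, so $c_{\alpha,\beta}^2=\frac43$. The root strings in $A_2$, $B_2$ and $G_2$ give the same three values for the right-hand side.

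\emph{For (d).} The four roots lie in one component of $\Delta$, and the expression is alternating in them. Let $A,B,C$ be $\frac\pi2$ times $\omega(\alpha,\beta)$, $\omega(\beta,\gamma)$, $\omega(\gamma,\alpha)$. With $S$ in place of $c$, the expression becomes
\begin{equation}\label{eq:sine}
\sin A\,\sin(B-C)+\sin B\,\sin(C-A)+\sin C\,\sin(A-B)=0 .
\end{equation}
(This is the identity behind the sine algebras of \cite{FFZ}.) We have to account for the terms in which $c$ and $S$ differ.

Suppose first that one of the roots, say $\alpha$, is long. Its inner products with the other three are integers $\ge-1$ with sum $-2$. So we may assume $(\alpha,\beta)=(\alpha,\delta)=-1$ and $(\alpha,\gamma)=0$. Then $c_{\gamma,\alpha}=S(\gamma,\alpha)=0$ by (b), while $\alpha+\beta$ and $\alpha+\delta$ are roots. The factor $2/\sqrt3$ does not occur in $c_{\alpha,\beta}$ or $c_{\alpha,\delta}$. Since $|\gamma+\delta|=|\beta|$ and $|\beta+\gamma|=|\delta|$, it occurs in both or in neither of $c_{\gamma,\delta}$ and $c_{\beta,\gamma}$. Thus the claim follows from \eqref{eq:sine}.

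Now let all four roots be short. The numbers $|\alpha+\beta|^2$, $|\beta+\gamma|^2$, $|\gamma+\alpha|^2$ are positive integer multiples of $|\alpha|^2$ with sum $4|\alpha|^2$. So we may assume that $\alpha+\beta$ and $\beta+\gamma$ are short roots and that $\alpha\perp\gamma$. This excludes $G_2$. If $\alpha+\gamma$ is a root, the claim is \eqref{eq:sine}. In $B_m$ and $F_4$ the sum of two orthogonal short roots is always a root.

It remains to show $S(\alpha,\gamma)S(\beta,\delta)=0$ in type $C_m$ when $\alpha+\gamma\notin\Delta$. Write the simple roots as $v_1-v_2,\dots,v_{m-1}-v_m,2v_m$, with orthogonal vectors $v_a$ of squared length $\frac12$. Evaluation on the simple roots shows that $\omega(v_a,v_b)=-\frac12\eps_b$ for $a<b$. We have
\[
\alpha=x_1-x_2,\quad\beta=x_2-x_3,\quad\gamma=x_3-x_4,\quad\delta=x_4-x_1,
\]
where $x_1,\dots,x_4$ are, up to signs and order, vectors $v_a,v_b,v_c,v_d$ with $a<b<c<d$. The numbers $p_{kl}:=2\omega(x_k,x_l)$, $k\neq l$, are $\pm1$, and their Pfaffian is
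\[
p_{12}p_{34}-p_{13}p_{24}+p_{14}p_{23}=\pm(\eps_b\eps_d-\eps_c\eps_d+\eps_d\eps_c)=\pm1 .
\]
The integer $\omega(\alpha,\gamma)=\frac12(p_{13}-p_{14}-p_{23}+p_{24})$ is odd exactly if $p_{14}p_{23}=-p_{13}p_{24}$. Likewise the integer $\omega(\beta,\delta)$ is odd exactly if $p_{12}p_{34}=-p_{13}p_{24}$. If both were odd, the Pfaffian would be $\pm3$. So one of them is even, as required.
\end{proof}

\begin{Theorem}\label{T:c}
There are root vectors $X_\alpha\in\lieg^\C$ with
\[
\overline{X_\alpha}=X_{-\alpha},\qquad\g{X_\alpha}{X_{-\alpha}}=1,\qquad[X_\alpha,X_{-\alpha}]=-\alpha^\sharp,\qquad[X_\alpha,X_\beta]=c_{\alpha,\beta}X_{\alpha+\beta}\quad(\beta\ne-\alpha).
\]
We call such a family a \emph{sine basis}. The sine bases are exactly the families $(z(\alpha)X_\alpha)$ with a character $z$.
\end{Theorem}

\begin{proof}
Define a skew product on the vector space $L:=\liet^\C\oplus\bigoplus_\alpha\C X_\alpha$ by the last two equations, $[H,X_\alpha]=\alpha(H)X_\alpha$ and $[\liet^\C,\liet^\C]=0$. The product is $Q$-graded, so the Jacobi identity needs to be checked only for $X_\alpha,X_\beta,X_\gamma$ with three different roots. If $\beta=-\alpha$, it reads $c_{\alpha,\gamma}^2-c_{-\alpha,\gamma}^2=-(\alpha,\gamma)$, which follows from Proposition~\ref{P:c}(c). Suppose that no two of the roots are opposite. Then the identity follows from Proposition~\ref{P:c}(a) if $\alpha+\beta+\gamma=0$, and from (a) and (d) if $\alpha+\beta+\gamma\in\Delta$. Otherwise all its terms vanish.

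The antilinear map which fixes $\liet$ and exchanges $X_\alpha$ with $X_{-\alpha}$ is a conjugation of $L$. Extend $\g\cdot\cdot$ from $\liet^\C$ to $L$ by $\g{X_\alpha}{X_\beta}=\delta_{\alpha,-\beta}$ and $X_\alpha\perp\liet$. This form is invariant by Proposition~\ref{P:c}(a), and it is positive definite on the real form. As $L$ has trivial centre, it is semisimple, with Cartan subalgebra $\liet^\C$ and root system $\Delta$. By the isomorphism theorem we may identify $L$ with $\lieg^\C$, keeping $\liet^\C$ fixed. The two invariant forms agree, since they agree on $\liet^\C$.

The two conjugations differ by an automorphism fixing $\liet^\C$. Hence $\overline{X_\alpha}=a(\alpha)X_{-\alpha}$ for a homomorphism $a:Q\to\C^\times$, and $a(\alpha)=\g{X_\alpha}{\overline{X_\alpha}}>0$. The vectors $a(\alpha)^{-1/2}X_\alpha$ form a sine basis. Two sine bases differ by an automorphism of $\lieg$ fixing $\liet$, that is, by a character.
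\end{proof}

The convention of \cite{Klein}, $\overline{X_\alpha}=-X_{-\alpha}$, is obtained by changing the sign of $X_\alpha$ for all negative $\alpha$.

Put $r_i:=2/|\alpha_i|^2\in\{1,2,3\}$. The vectors $e_i:=\eps_i\sqrt{r_i}\,X_{\alpha_i}$ and $f_i:=-\overline{e_i}$ are Chevalley generators of $\lieg^\C$. For a positive root $\alpha=\sum a_i\alpha_i$ put
\begin{equation}\label{eq:eta}
\eta(\alpha):=\eta(-\alpha):=\prod_{i=1}^n\ \prod_{b=0}^{a_i-1}(-1)^{\lfloor b/r_i\rfloor},\qquad E_\alpha:=\eta(\alpha)X_\alpha .
\end{equation}
In the simply laced case, $\eta(\alpha)=(-1)^{\sum a_i(a_i-1)/2}$. The $E_\alpha$ have the positivity property of Lusztig's canonical basis (compare \cite{GL,Geck}):

\begin{Prop}\label{P:pos}
If $\beta$ and $\beta+\alpha_i$ are positive roots, then $[e_i,E_\beta]\in\R_{>0}\,E_{\beta+\alpha_i}$ and $[f_i,E_{\beta+\alpha_i}]\in\R_{>0}\,E_\beta$.
\end{Prop}

\begin{proof}
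Let $b$ be the $\alpha_i$-coordinate of $\beta$. As $c_{-\alpha_i,\beta+\alpha_i}=-c_{\alpha_i,\beta}$, both claims say that $c_{\alpha_i,\beta}$ has the sign $\eps_i(-1)^{\lfloor b/r_i\rfloor}$. Let $\mu:=b-\frac12(\alpha_i^\vee,\beta)$; this is the mean of the $\alpha_i$-coordinates in the $\alpha_i$-string through $\beta$. Then
\[
\omega(\alpha_i,\beta)=\eps_i\bigl(b|\alpha_i|^2-(\alpha_i,\beta)\bigr)=2\eps_i\mu/r_i,\qquad\text{so}\qquad S(\alpha_i,\beta)=\eps_i\sin(\pi\mu/r_i).
\]
If the string has two elements, then $\mu=b+\frac12$. If it has more, then it has $r_i+1$ elements and its ends are long. A long root lies in the coroot lattice, so its $\alpha_i$-coordinate is divisible by $r_i$. In both cases $\mu/r_i$ is not an integer, and its integer part is $\lfloor b/r_i\rfloor$.
\end{proof}

\section{A formula for the symmetric involution}\label{Se:sigma}

Two more quantities are read off the Satake diagram. The product $\eps_i\eps_{\tau i}$ is constant on each component of the Dynkin diagram, and $\kappa(\alpha)$ denotes its value on the component of the root $\alpha$. For non-black $\alpha$ it can be evaluated at a white node. Secondly, let $\nu$ be the linear form on $Q$ with
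\[
\nu(\alpha_k):=\sign(\tau k-k)\ \text{ if $k\in I_\circ$ and $d_k$ is odd},\qquad\nu(\alpha_i):=0\ \text{ for all other }i .
\]

\begin{Theorem}\label{T:s}
The number $d_k$ is even whenever $k\in I_\circ$ and $\tau k=k$. There is a sine basis with $\sigma(X_\alpha)=s_\alpha X_{\sigma\alpha}$, where $s_\alpha=1$ for black $\alpha$, and
\begin{equation}\label{eq:s}
s_\alpha=s_{-\alpha}=\kappa(\alpha)\,\eta(\alpha)\,\eta(\sigma\alpha)\,(-1)^{\ell_\bullet(\alpha)+\frac12(d(\alpha)+\nu(\alpha))}
\end{equation}
for every positive non-black $\alpha$. The exponent is an integer.
\end{Theorem}

The proof uses the standard factorization of $\sigma$ into a Chevalley involution, a lift of $w$, a diagram automorphism and a torus element (see \cite[Section 2]{Kolb}). Proposition~\ref{P:pos} allows us to evaluate each factor on all root vectors.

\begin{proof}
Take any sine basis and define $s_\alpha$ by $\sigma(X_\alpha)=s_\alpha X_{\sigma\alpha}$. An automorphism of $\lieg$ normalizing $\liet$ permutes the $X_\alpha$ up to factors of modulus one; we use this repeatedly. In particular $s_{-\alpha}=\overline{s_\alpha}=s_\alpha^{-1}=s_{\sigma\alpha}$, so $s_{\alpha^*}=s_\alpha$.

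By Proposition~\ref{P:c}(a), there is an automorphism $C$ of $\lieg$ with $C|\liet=-\mathrm{id}$ and $CX_\alpha=X_{-\alpha}$. For positive non-black $\alpha$ and for $j\in I_\bullet$ we have
\begin{equation}\label{eq:Csigma}
C\sigma(E_\alpha)=t_\alpha E_{\alpha^*}\quad\text{with}\quad t_\alpha:=\eta(\alpha)\eta(\alpha^*)s_\alpha=t_{\alpha^*},\qquad C\sigma(e_j)=-f_j .
\end{equation}

\emph{The diagram automorphism.} Let $T$ be the automorphism of $\lieg$ with $Te_i=e_{\tau i}$ and $Tf_i=f_{\tau i}$. Then
\begin{equation}\label{eq:T}
TE_\alpha=\kappa(\alpha)\,E_{\tau\alpha}\qquad\text{for all positive }\alpha .
\end{equation}
For simple $\alpha$ this holds by the definition of the $e_i$. The general case follows by induction on the level from Proposition~\ref{P:pos}.

\emph{The lift of $w$.} Write $h=\sum_{j\in I_\bullet}u_j[e_j,f_j]$; then $u_j>0$. The vectors $e:=\sum\sqrt{u_j}\,e_j$, $h$ and $f:=\sum\sqrt{u_j}\,f_j$ satisfy the $\mathfrak{sl}_2$-relations, and $e-f\in\lieg$. The automorphism
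\[
N:=\exp\bigl(\tfrac\pi2\ad(e-f)\bigr)
\]
sends $e,h,f$ to $-f,-h,-e$. (If $I_\bullet=\varnothing$, then $N=\mathrm{id}$.) It fixes the common kernel of the black roots. It also restricts to an inner automorphism of the semisimple algebra generated by the $e_j,f_j$ with $j\in I_\bullet$, and $h$ is regular in that algebra. So $N$ normalizes $\liet$ and induces $w$. From $w\alpha_j=-\alpha_{\tau j}$ and $Ne=-f$ we get $Ne_j=-f_{\tau j}$ for $j\in I_\bullet$.

For positive non-black $\alpha$ write $NE_\alpha=\zeta_\alpha E_{w\alpha}$. We claim that
\begin{equation}\label{eq:N}
\zeta_\alpha=(-1)^{\ell(\alpha)-\ell(\alpha_{\min})}.
\end{equation}
If $\alpha=\alpha_{\min}$, then $E_\alpha$ is a lowest weight vector of weight $-d(\alpha)$ for our $\mathfrak{sl}_2$. Therefore
\[
NE_\alpha=\tfrac1{d(\alpha)!}\,(\ad e)^{d(\alpha)}E_\alpha .
\]
By Proposition~\ref{P:pos} the right-hand side has non-negative coefficients, so $\zeta_\alpha=1$. Next let $\alpha$ be arbitrary and $\alpha+\alpha_j\in\Delta$ with $j\in I_\bullet$. Compare the coefficients of $E_{w(\alpha+\alpha_j)}$ in
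\[
N[e,E_\alpha]=-\zeta_\alpha\,[f,E_{w\alpha}].
\]
Proposition~\ref{P:pos} gives $\zeta_{\alpha+\alpha_j}=-\zeta_\alpha$. By Proposition~\ref{P:fibre}(a), every root of a fibre is reached from its bottom by such steps. This proves \eqref{eq:N}.

\emph{The torus element.} Both $C\sigma$ and $NT$ induce $\alpha\mapsto\alpha^*$ on the roots. So there is a character $\chi$ with $C\sigma(X_\alpha)=\chi(\alpha)\,NT(X_\alpha)$. Both maps send $e_j$ to $-f_j$ for $j\in I_\bullet$, so $\chi$ is trivial on $Q_\bullet$. As $\tau$ preserves levels and permutes the fibres, \eqref{eq:Csigma}--\eqref{eq:N} give
\begin{equation}\label{eq:t}
t_\alpha=\chi(\alpha)\,\kappa(\alpha)\,(-1)^{\ell(\alpha)-\ell(\alpha_{\min})}.
\end{equation}
The equation $t_{\alpha_k}=t_{\alpha_k^*}$ now becomes
\[
\chi(\alpha_k)=(-1)^{d_k}\chi(\alpha_{\tau k})\qquad(k\in I_\circ).
\]
Hence $d_k$ is even if $\tau k=k$. The numbers $m_k:=\frac12(d_k+\nu(\alpha_k))$ are therefore integers with $m_k+m_{\tau k}=d_k$, and $(-1)^{m_k}\chi(\alpha_k)$ does not change when $k$ is replaced by $\tau k$. So there is a character $z$, trivial on $Q_\bullet$, with
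\[
z(\alpha_k)=z(\alpha_{\tau k}),\qquad z(\alpha_k)^2\chi(\alpha_k)=(-1)^{m_k}\qquad(k\in I_\circ).
\]
Passing to the sine basis $(z(\alpha)X_\alpha)$ multiplies $s_\alpha$ and $t_\alpha$ by $z(\alpha+\alpha^*)=z(\alpha)^2$. We may thus assume $\chi(\alpha_k)=(-1)^{m_k}$ in \eqref{eq:t}.

Finally, for $\alpha=\sum a_i\alpha_i$, Proposition~\ref{P:fibre}(a),(b) gives
\[
\ell(\alpha)-\ell(\alpha_{\min})=\ell_\bullet(\alpha)+\tfrac12\Bigl(d(\alpha)-\sum_{k\in I_\circ}a_kd_k\Bigr).
\]
Adding $\sum_{k\in I_\circ}a_km_k$ yields the exponent in \eqref{eq:s}.
\end{proof}

It is noted in \cite[Section 4]{Klein} that trivial signs on the simple roots need not give trivial signs on all roots. The next theorem says how far the signs can be removed. Call a family of root vectors $(Y_\alpha)_{\alpha\in\Delta}$ \emph{admissible} if $\overline{Y_\alpha}=Y_{-\alpha}$, its structure constants are real, and $\sigma(Y_\alpha)=\pm Y_{\sigma\alpha}$. Put
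\[
D:=\Sigma\cap2\Sigma .
\]
By Proposition~\ref{P:fibre}(c), $D$ consists of real roots.

\begin{Theorem}\label{T:normal}
\begin{enumerate}
\item[(a)] Every admissible family satisfies $\sigma(Y_\alpha)=-Y_{\sigma\alpha}$ for all $\alpha\in D$.
\item[(b)] The basis of Theorem~\ref{T:s} satisfies $s_\alpha=1$ for all real roots $\alpha\notin D$.
\item[(c)] In that basis, replace $X_{\pm\alpha}$ by $s_\alpha X_{\pm\alpha}$ for one root $\alpha$ out of each pair $\{\alpha,\alpha^*\}$ of positive complex roots. The result is an admissible family with $\sigma(Y_\alpha)=Y_{\sigma\alpha}$ for all $\alpha\in\Delta\setminus D$.
\end{enumerate}
In particular, $\sigma$ permutes some admissible family without signs if and only if $\Sigma$ is reduced.
\end{Theorem}

\begin{proof}
\emph{For (a).} Write $\alpha=\beta+\beta^*$ and $[Y_\beta,Y_{\beta^*}]=cY_\alpha$ with $c\in\R\setminus\{0\}$. Conjugation gives $[Y_{-\beta},Y_{-\beta^*}]=cY_{-\alpha}$. The signs of $\sigma$ at $\beta$ and $\beta^*$ agree, because $\sigma$ is an involution commuting with conjugation. Therefore
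\[
c\,\sigma(Y_\alpha)=[Y_{-\beta^*},Y_{-\beta}]=-c\,Y_{-\alpha}.
\]

\emph{For (b).} Suppose first that $\alpha=\lambda_k$. As $\alpha$ has integer coordinates, \eqref{eq:satake} forces $\tau k=k$. Then $\kappa(\alpha)=1$, $\nu(\alpha)=0$, $d(\alpha)=d_k$ and $\ell_\bullet(\alpha)=\frac12d_k$. So $s_\alpha=(-1)^{d_k}=1$.

Every element of $\Sigma\setminus D$ is conjugate to some $\lambda_k$ under $W(\Sigma)$, and the elements \eqref{eq:refl} permute the real roots. It is therefore enough to prove $s_{\rho\alpha}=s_\alpha$ for each real root $\alpha$ and each element $\rho$ in \eqref{eq:refl}. For $\beta\in\Delta$ put
\[
N_\beta:=\exp\Bigl(\tfrac{\pi}{\sqrt2\,|\beta|}\ad(X_\beta+X_{-\beta})\Bigr).
\]
This automorphism of $\lieg$ induces $\rho_\beta$ and preserves the real span of $i\liet$ and the sine basis. So it maps $X_{\pm\alpha}$ to $X_{\pm\rho_\beta\alpha}$ up to a common sign. Moreover
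\[
N_\beta^2X_\alpha=(-1)^{(\alpha,\beta^\vee)}X_\alpha,\qquad\sigma N_\beta\,\sigma=N_{\beta^*}^{\,s_\beta}.
\]
In the three cases of \eqref{eq:refl}, lift $\rho$ to
\[
P:=N_{\alpha_k},\qquad P:=N_{\alpha_k}N_{\alpha_k^*}^{\,s_{\alpha_k}},\qquad P:=N_\gamma\ \text{ with }\gamma:=\alpha_k+\alpha_k^* .
\]
In the first case $P$ commutes with $\sigma$, because $s_{\alpha_k}=1$. In the second it does too, because its two factors commute. In the third, (a) gives $\sigma P\sigma=P^{-1}$. Here $P^2$ fixes $X_{\pm\alpha}$, since $(\alpha,\gamma^\vee)=2(\alpha,\alpha_k^\vee)$ is even. Thus $\sigma PX_\alpha=P\sigma X_\alpha$ in all cases, which means $s_{\rho\alpha}=s_\alpha$.

\emph{For (c).} This follows from (b) and $s_\alpha=s_{-\alpha}=s_{\alpha^*}=\pm1$.
\end{proof}

\begin{Remarks}
\begin{enumerate}
\item[(a)] Formula \eqref{eq:s} can be evaluated from the coordinates of $\alpha$ without listing its fibre. If $\lambda(\alpha)\notin D$, then $d(\alpha)=d_k$, where $\lambda_k$ is any simple restricted root of the same length as $\lambda(\alpha)$ in the same component of $\Sigma$. Otherwise $\lambda(\alpha)$ is conjugate to some $2\lambda_k$, and $d(\alpha)\equiv2d_k+1+\kappa(\alpha_k)\pmod4$. Both rules follow from Proposition~\ref{P:fibre}(b),(d); for the second, insert $\alpha_k+\alpha_k^*$ into \eqref{eq:s} and use Theorem~\ref{T:normal}(a).
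\item[(b)] For the Cayley plane $F_4/\mathrm{Spin}(9)$, the only white root is $\alpha_4$, and $\alpha_4^*=\alpha_1+2\alpha_2+3\alpha_3+\alpha_4$. Here $d_4=6$, $\kappa=1$ and $\nu=0$. So $s_\alpha=-\eta(\alpha)\eta(\alpha^*)(-1)^{a_1+a_2+a_3}$ for all non-black $\alpha$.
\item[(c)] The sign changes of Theorem~\ref{T:normal}(c) cannot always be absorbed into the form $\omega$. For the sphere $S^4$, the map $\sigma$ is a reflection of the plane $\R Q$. It reverses every skew form, so $X_\alpha\mapsto X_{\sigma\alpha}$ cannot preserve constants of the shape \eqref{eq:c}.
\end{enumerate}
\end{Remarks}

\section{The metric and the curvature tensor}\label{Se:geom}

We fix the basis of Theorem~\ref{T:s} and write vectors of $\lieg^\C$ as $u=u_0+\sum_\alpha u_\alpha X_\alpha$ with $u_0\in\liet^\C$. The numbers $c_{\alpha,\beta}$ and $s_\alpha$ are those of \eqref{eq:c} and \eqref{eq:s}. For a non-black root $\alpha$ and $z\in\C$ put
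\[
M_\alpha(z):=\tfrac12\bigl(zX_\alpha+\bar zX_{-\alpha}-s_\alpha zX_{\sigma\alpha}-s_\alpha\bar zX_{-\sigma\alpha}\bigr).
\]
The restricted root space $\liem_\lambda=\liem_{-\lambda}$ is the real span of the $M_\alpha(z)$ with $\lambda(\alpha)=\lambda$.

\begin{Theorem}\label{T:R}
Let $M$ be a Riemannian symmetric space of compact type.
\begin{enumerate}
\item[(a)] Its tangent space $\liem$ consists of the $u$ with $u_0\in\liea$, $u_{-\alpha}=\overline{u_\alpha}$ and $u_{\sigma\alpha}=-s_\alpha u_\alpha$ for all $\alpha$.
\item[(b)] For $u,v,x,y\in\liem$ we have
\begin{align}
\g uv&=\g{u_0}{v_0}+\sum_\alpha u_\alpha v_{-\alpha},\label{eq:metric}\\
\g{R(u,v)x}y&=\sum_{\alpha,\gamma}(\alpha,\gamma)\,u_\alpha v_{-\alpha}x_\gamma y_{-\gamma}-\sum_\gamma P_\gamma(u,v)\,P_{-\gamma}(x,y),\label{eq:R}
\end{align}
where all sums run over roots and
\[
P_\gamma(u,v):=\gamma(u_0)v_\gamma-\gamma(v_0)u_\gamma+\sum_{\alpha+\beta=\gamma}c_{\alpha,\beta}\,u_\alpha v_\beta .
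\]
\item[(c)] The following vectors form an orthonormal basis $\mathcal B$ of the orthogonal complement of $\liea$ in $\liem$:
\begin{itemize}
\item $M_\alpha(1)$ and $M_\alpha(i)$, for one $\alpha$ out of each pair $\{\alpha,\alpha^*\}$ of positive complex roots;
\item $M_\alpha(i/\sqrt2)$, for the positive real roots $\alpha\notin D$;
\item $M_\alpha(1/\sqrt2)$, for the positive roots $\alpha\in D$.
\end{itemize}
\end{enumerate}
\end{Theorem}

\begin{proof}
The conditions in (a) say $\bar u=u$ and $\sigma u=-u$. Theorem~\ref{T:c} gives \eqref{eq:metric} and
\[
[u,v]=-\sum_\alpha u_\alpha v_{-\alpha}\,\alpha^\sharp+\sum_\gamma P_\gamma(u,v)X_\gamma .
\]
Now \eqref{eq:R} follows from $\g{R(u,v)x}y=-\g{[u,v]}{[x,y]}$ and $\g{\alpha^\sharp}{\gamma^\sharp}=-(\alpha,\gamma)$. Part (c) follows from (a), \eqref{eq:metric} and Theorem~\ref{T:normal}(a),(b).
\end{proof}

A vector of $\mathcal B$ has at most four non-zero coordinates. So each component of $R$ is given by a bounded number of terms of \eqref{eq:R}, whatever the size of $M$, and can be computed without any of the others. Most components vanish:

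\begin{Theorem}\label{T:sparse}
Let $b_1,b_2,b_3\in\mathcal B$. The component of $R(b_1,b_2)b_3$ in any restricted root space is a multiple of a single vector of $\mathcal B$. At most four of these components are non-zero.
\end{Theorem}

\begin{proof}
Put $\Gamma:=(1+\sigma)Q$. We first show that $\Gamma$ contains no black root. Let $x=\sum a_i\alpha_i\in Q$ with $x+\sigma x\in Q_\bullet$. By \eqref{eq:satake} we have $a_k=a_{\tau k}$ for $k\in I_\circ$, and
\[
\ell(x+\sigma x)=2\ell_\bullet(x)-\sum_{k\in I_\circ}a_kd_k .
\]
This number is even, because $d_k=d_{\tau k}$, and $d_k$ is even if $\tau k=k$. So $\Gamma$ contains no black simple root. Being $W_\bullet$-invariant, it contains no black root at all.

Let $b_1,b_2,b_3$ belong to the roots $\beta_1,\beta_2,\beta_3$, and put $v:=R(b_1,b_2)b_3$. The roots occurring in $M_\alpha(z)$ are congruent to $\pm\alpha$ modulo $\Gamma$. So if a vector of $\mathcal B$ belonging to the root $\delta$ is not orthogonal to $v$, then
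\[
\delta\equiv\pm\beta_1\pm\beta_2\pm\beta_3\pmod\Gamma
\]
for some choice of signs. As $\lambda(\Gamma)=0$, this leaves at most four positive values for $\lambda(\delta)$.

Let $\delta,\delta'$ be two such roots with $\lambda(\delta)=\lambda(\delta')$. Then $\delta-\delta'\equiv2x$ for some $x\in Q$. It follows that $\lambda(x)=0$, so $2x=x+\sigma x\in\Gamma$. Hence $\delta-\delta'$ and $\delta-\delta'^*$ both lie in $\Gamma$. By \eqref{eq:same} and the first paragraph, $\delta\in\{\delta',\delta'^*\}$.

It remains to exclude that $v$ involves both $M_\delta(1)$ and $M_\delta(i)$. The automorphism $C$ from the proof of Theorem~\ref{T:s} satisfies $CM_\alpha(z)=M_\alpha(\bar z)$. So every vector of $\mathcal B$ lies in an eigenspace of $C$, and hence so does $v$. But $M_\delta(1)$ and $M_\delta(i)$ lie in different eigenspaces, and these are orthogonal.
\end{proof}

\section{An application: Pseudo-Riemannian symmetric spaces}\label{Se:pseudo}

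Let $\lieg_0$ be any real semisimple Lie algebra and $\sigma$ an involutive automorphism of it. The $(-1)$-eigenspace $\lieq$ is the tangent space of a semisimple symmetric space, whose curvature tensor is again $-[[u,v],x]$. There is a Cartan involution $\theta$ of $\lieg_0$ commuting with $\sigma$ (see \cite[Vol.~I, Chapter IV]{Loos}). Both involutions act on the corresponding compact real form $\lieg$ of $\lieg_0^\C$, and
\begin{equation}\label{eq:q}
\lieq=\{\,u\in\lieg^\C\mid\sigma u=-u,\ \theta\bar u=u\,\}.
\end{equation}
The form $\g\cdot\cdot$ is real and non-degenerate on $\lieq$, and we take it as the metric. The Riemannian spaces of compact and of non-compact type are the cases $\theta=\mathrm{id}$ and $\theta=\sigma$.

That $\sigma$ and $\theta$ have Satake diagrams on a common Dynkin diagram is known from the work of \textsc{Oshima} and \textsc{Sekiguchi} \cite{OS} and of \textsc{Baba} and \textsc{Ikawa} \cite{BI}. We show that both involutions act on one sine basis by explicit signed permutations. We write $Q^\sigma$ and $Q^\theta$ for the fixed lattices.

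\begin{Theorem}\label{T:pseudo}
There are a Cartan subalgebra and a positive system which satisfy the assumptions of Section~\ref{Se:root} for both $\sigma$ and $\theta$. Let $s_\alpha$ and $s'_\alpha$ be the signs that Theorem~\ref{T:s} attaches to the two Satake diagrams. Then there are a sine basis and homomorphisms $\chi:Q/Q^\sigma\to\{\pm1\}$, $\chi':Q/Q^\theta\to\{\pm1\}$ such that
\begin{equation}\label{eq:both}
\sigma(X_\alpha)=\chi(\alpha)\,s_\alpha\,X_{\sigma\alpha},\qquad\theta(X_\alpha)=\chi'(\alpha)\,s'_\alpha\,X_{\theta\alpha}\qquad(\alpha\in\Delta).
\end{equation}
The tangent space $\lieq$ consists of the $u$ with
\[
\sigma u_0=-u_0,\qquad\theta\overline{u_0}=u_0,\qquad u_{\sigma\alpha}=-\chi(\alpha)s_\alpha\,u_\alpha,\qquad u_{-\theta\alpha}=\chi'(\alpha)s'_\alpha\,\overline{u_\alpha},
\]
and its metric and curvature tensor are given by \eqref{eq:metric} and \eqref{eq:R}.
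\end{Theorem}

\begin{proof}
\emph{The common diagram.} We recall the argument. Let $\liea_0$ be maximal abelian in the common $(-1)$-eigenspace of $\sigma$ and $\theta$ in $\lieg$. Its centralizer splits according to the eigenvalues of $(\sigma,\theta)$ as
\[
\liez=\liez^{++}\oplus\liez^{-+}\oplus\liez^{+-}\oplus\liea_0 .
\]
Since $[\liez,\liez]\perp\liea_0$, we have $[\liez^{-+},\liez^{+-}]=0$. Choose maximal abelian subspaces $\liea_1\subset\liez^{-+}$ and $\liea_2\subset\liez^{+-}$, and a Cartan subalgebra $\liet\supset\liea_0\oplus\liea_1\oplus\liea_2$. Then $\liea_0\oplus\liea_1$ and $\liea_0\oplus\liea_2$ are maximal abelian in the $(-1)$-eigenspaces of $\sigma$ and $\theta$, respectively.

For $H_1\in\liea_1$ and $H_2\in\liea_2$, the operator $\ad H_1\ad H_2=\ad H_2\ad H_1$ maps $\liez^{++}$ into $\liea_0\cap[\liez,\liez]=0$ and annihilates the other three summands. So a root vanishing on $\liea_0$ vanishes on $\liea_1$ or on $\liea_2$. Order the roots lexicographically by a basis of $i\liet$ that begins with bases of $i\liea_0$, $i\liea_1$, $i\liea_2$. This positive system is adapted to both involutions.

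\emph{Two facts on lattices.} By \eqref{eq:satake}, a vector $\sum a_i\alpha_i$ is fixed by $\sigma$ exactly if $a_k=-a_{\tau k}$ for all white $k$. So $Q^\sigma$ is generated by the black simple roots and the differences $\alpha_k-\alpha_{\tau k}$. The same holds for $\theta$. Hence $Q/(Q^\sigma+Q^\theta)$ arises from $Q$ by deleting some basis vectors and identifying others, and thus
\begin{equation}\label{eq:free}
Q/(Q^\sigma+Q^\theta)\ \text{ is torsion-free.}
\end{equation}
Moreover $\alpha_k-\alpha_{\tau k}\equiv(1+\sigma)\alpha_k$ modulo $Q_\bullet$. This reasoning applies to any involution of $\Delta$, with a positive system adapted to it. For $\sigma\theta$ it shows that
\begin{equation}\label{eq:gen}
Q^{\sigma\theta}\ \text{ is generated by $(1+\sigma\theta)Q$ and the roots $\beta$ with $\sigma\beta=\theta\beta$.}
\end{equation}

\emph{The signs.} Start with the basis that Theorem~\ref{T:s} provides for $\sigma$. It differs from the one for $\theta$ by a character. So $\theta(X_\alpha)=\xi(\alpha)s'_\alpha X_{\theta\alpha}$, where $\xi$ is a character that factors through $1-\theta$. In particular $\xi$ is trivial on $Q^\theta$, and $\xi\circ\theta=\xi^{-1}$. The equation $\theta\sigma X_\alpha=\sigma\theta X_\alpha$ reads
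\begin{equation}\label{eq:comm}
\xi(\sigma\alpha)\,s_\alpha\,s'_{\sigma\alpha}=\xi(\alpha)\,s'_\alpha\,s_{\theta\alpha}.
\end{equation}
Hence $\xi^2$ is $\sigma$-invariant, and therefore trivial on $(1+\sigma\theta)Q$. For a root with $\sigma\beta=\theta\beta$ we have $s_{\theta\beta}=s_\beta$ and $s'_{\sigma\beta}=s'_\beta$, so \eqref{eq:comm} gives $\xi(\beta)=\xi(\theta\beta)=\xi(\beta)^{-1}$. By \eqref{eq:gen}, $\xi^2$ is trivial on $Q^{\sigma\theta}$.

We claim that
\[
(x-\sigma x)+(y-\theta y)\longmapsto\xi(y)^{-2}\qquad(x,y\in Q)
\]
is a well-defined homomorphism on $(1-\sigma)Q+(1-\theta)Q$. Suppose that the left-hand side is zero. Then $2(x+y)=(x+\sigma x)+(y+\theta y)$. By \eqref{eq:free} we can write $x+y=p+p'$ with $p\in Q^\sigma$ and $p'\in Q^\theta$. The vector $v:=y-p'=p-x$ satisfies
\[
v-\theta v=y-\theta y=-(x-\sigma x)=v-\sigma v .
\]
So $v\in Q^{\sigma\theta}$, and $\xi(y)^2=\xi(v)^2=1$. This proves the claim.

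Extend this homomorphism to a character of $Q$. As $Q$ is free, the extension is the square of a character $z$. In the sine basis $(z(\alpha)X_\alpha)$, the equations \eqref{eq:both} hold with
\[
\chi(\alpha):=z(\alpha-\sigma\alpha),\qquad\chi'(\alpha):=\xi(\alpha)\,z(\alpha-\theta\alpha).
\]
These characters are trivial on $Q^\sigma$ and $Q^\theta$, respectively, and their squares are trivial by construction.

The description of $\lieq$ follows from \eqref{eq:q} and \eqref{eq:both}. The computation that gave \eqref{eq:metric} and \eqref{eq:R} is valid on all of $\lieg^\C$ and for every sine basis.
\end{proof}

\begin{Remarks}
\begin{enumerate}
\item[(a)] Each of $\chi,\chi'$ amounts to a sign at every white node of its Satake diagram, with equal signs at nodes joined by an arrow. Conversely, let two Satake diagrams on one Dynkin diagram be given, with such signs. By Theorem~\ref{T:s}, \eqref{eq:both} defines two involutions of $\lieg$. They come from a semisimple symmetric space exactly if they commute, and it suffices to test this on the $n$ vectors $X_{\alpha_i}$.
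\item[(b)] The signs $\chi,\chi'$ cannot be dispensed with. Let both diagrams consist of a single white node. Then $\chi=\chi'$ gives the hyperbolic plane, whereas $\chi\ne\chi'$ gives the one-sheeted hyperboloid with its Lorentzian metric.
\end{enumerate}
\end{Remarks}

\end{document}
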